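\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,tabularx}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\bbP}{\mathbb P}
\newcommand{\cM}{\mathcal M}\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\,\mathrm d}\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}

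\begin{document}
\title[Sharp discrete-to-continuum limits of SPDEs]{Necessary and sufficient conditions for
discrete-to-continuum limits of semilinear stochastic evolution equations on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35K58, 65M12, 35R02, 05C80}
\keywords{Discrete-to-continuum convergence, stochastic evolution equations, Whittle--Mat\'ern
operators, random geometric graphs, maximum-norm resolvent estimates}

\begin{abstract}
We consider semilinear equations driven by white noise on the geometric graph, with length scale
$h_n$, of $n$ random points of a closed $m$-dimensional manifold. The linear part is the $s$th power
of a weighted graph Laplacian, $s>m/2$. For $m\ge2$, almost every sample and every sequence $(h_n)$,
we show that the solutions converge uniformly in space and time to the continuum solution if and only
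if the graphs are eventually connected and $nh_n^{2s}\log n\to0$. For convergence in $L^q$ with large
finite $q$ the logarithm is dropped. If $nh_n^{2s}$ has a positive limit, the solutions converge weakly
to those of an equation with a Gaussian-averaged drift. Lipschitz drifts and autonomous dissipative
polynomials of any degree are covered, and there is a version for $m=1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Sample $n$ points uniformly from a closed manifold $\cM$ of dimension $m$, and join two of them if
their distance is at most $h_n$. On the resulting graph $G_n$ we study
\begin{equation}\label{eq:spde}
 \mathrm du_n+\cL_n^s u_n\rd t=f_n(t,u_n)\rd t+\mathrm dW_n,\qquad u_n(0)=\xi_n,\qquad t\in[0,T],
\end{equation}
where $\cL_n$ is a graph discretization of $\cL_\infty=\tau-\nabla\cdot(\kappa\nabla\,\cdot)$ and
$\mathrm dW_n$ is space--time white noise. Equations of this kind are the Langevin dynamics of the
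measures used in graph-based Bayesian learning \cite{BLSZ,SAY}. The user of such a method has to choose
$h_n$, and needs to know which choices are consistent with the equation on $\cM$, that is, with
\eqref{eq:spde} for $n=\infty$.

Van Gennip, Latz and Willems \cite{vGLW} gave sufficient conditions. Their Theorem~3.10, which is the
graph case of their main Theorem~1.1, is summarized in Table~\ref{tab}. Its uniform convergence
statement for random graphs needs $s>m+4$ and very dense graphs. It also has two hypotheses that are not
verified there: that all eigenfunctions of all $\cL_n$ are uniformly bounded, which already fails on the
sphere $S^2$, and that the semigroups $e^{-t\cL_n^s}$ are uniformly bounded on $L^\infty$. Polynomial
drifts are treated only on a regular grid on the circle. Relaxing these restrictions is proposed in
\cite[Sections~3.5 and~7]{vGLW}.

\subsection{Main results}
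We replace these sufficient conditions by a characterization. Consider the condition
\begin{equation}\label{C}\tag{C}
 \parbox{.84\linewidth}{for all large $n$, the graph $G_n$ is connected and, if $m=1$, sample points
 that are consecutive on the closed curve $\cM$ are adjacent.}
\end{equation}
Write $\wt u_n$ for the lift of $u_n$ to $\cM$.

\begin{theorem}[Summary]\label{thm:summary}
Let $s>m/2$. Let the drifts be Lipschitz (put $N=1$), or deterministic autonomous polynomials of odd
degree $N$ with negative leading coefficient, and let the data converge as in
Assumption~\ref{ass:data}. Then the continuum equation has a unique global solution $u_\infty$. For almost
every sample, the following hold for all sequences $(h_n)$ at once.
\begin{enumerate}[(a)]
\item $\wt u_n\to u_\infty$ in probability in $C([0,T];L^\infty(\cM))$ if and only if \eqref{C} holds and
$nh_n^{2s}\log n\to0$.
\item For $2N\le q<\infty$, $\wt u_n\to u_\infty$ in probability in $C([0,T];L^q(\cM))$ if and only if
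\eqref{C} holds and $nh_n^{2s}\to0$.
\item If $nh_n^{2s}\to\gamma\in(0,\infty)$, then $\wt u_n$ converges weakly to the solution of the
equation whose drift is $f_\infty$ convolved with an explicit Gaussian.
\end{enumerate}
\end{theorem}

The full statements are Theorems~\ref{thm:main}--\ref{thm:critical}. They also cover random,
time-dependent coefficients and convergence of moments.

\begin{table}[ht]\footnotesize
\begin{tabularx}{\linewidth}{lXX}\hline
\textbf{Norm, drift}&\textbf{\cite[Theorem 3.10]{vGLW}}&\textbf{This paper ($s>m/2$)}\\\hline
$L^2$, Lipschitz&$s>m/2$, $(\log n)^{c_m}n^{-1/m}\ll h_n\ll n^{-1/(2s)-\epsilon}$&
 if and only if \eqref{C} and $nh_n^{2s}\to0$\\[3pt]
$L^\infty$, Lipschitz&$s>m+4+\delta$, $n^{-1/(m+4+\delta)}\lesssim h_n\ll n^{-1/s-\epsilon}$,
 $\tau\equiv0$, $\kappa\equiv1$, bounded eigenfunctions and semigroups&
 if and only if \eqref{C} and $nh_n^{2s}\log n\to0$; general $\tau,\kappa$\\[3pt]
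$L^\infty$, polynomial&regular grid on the circle, $1/2<s\le1$&
 random graphs on any $\cM$, with the same criterion\\\hline
\end{tabularx}
\caption{Conditions for convergence. Here $\epsilon,\delta>0$, $c_2=3/4$, and $c_m=1/m$ otherwise.}
\label{tab}
\end{table}

\subsection{Contributions}
The main analytic result is Proposition~\ref{prop:resolvent}: under \eqref{C} the operators $\cL_n$ are
uniformly sectorial of angle zero on $L^\infty$. This proves the semigroup hypothesis of \cite{vGLW}. It holds
even for barely connected graphs, which may have vertices of degree one, and for which we cannot use a
uniform Nash inequality at the scale $h_n$. We use De Giorgi's level set method \cite{Stam} with Davies's
exponential weights \cite{Davies}, and show that the missing inequality affects only a bounded number of
steps of the iteration. The eigenfunction hypothesis is avoided by working with local spectral measures.
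For $s>1$ there is no maximum principle, and we control polynomial drifts by Wang's Harnack inequality
\cite{Wang97} and the Gibbs measure; a related route to non-explosion appears in \cite{Wang17}.

Convergence of the static Gaussian fields was proved in \cite{SAY,SAY2}. The scale $h_n\approx n^{-1/(2s)}$ is
known from \cite{DSST,SAY,WT}. Spectral convergence was proved in $L^2$ in \cite{BIK,GGHS}, and in $L^\infty$
for dense graphs in \cite{CGL} and for percolation clusters in Euclidean domains in \cite{AV}. Functional
inequalities and heat kernel bounds on geometric graphs can be found in \cite{GB,MvG,RR}. We need such
facts at the exact connectivity threshold, so we prove them. The averaging along the geodesic flow in
Lemma~\ref{lem:segment} is taken from \cite{BIK}. Drift corrections caused by small-scale noise, as in
Theorem~\ref{thm:summary}(c), occur in other models in \cite{CF,Hairer}.

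\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:graph} states the theorems and three intermediate
results about $\cL_n$. Sections~\ref{sec:OU} and~\ref{sec:semi} treat the linear and semilinear equations, and
Section~\ref{sec:nec} proves necessity. Section~\ref{sec:outlook} lists what remains open. The intermediate
results are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We abbreviate $h=h_n$ and $\ell=\log n$. Constants $C,c>0$ do not depend on $n$, and estimates on graphs are
asserted for all large $n$. The norms $\|\cdot\|_q$ and the inner product refer to the uniform probability
measure on the graph or on $\cM$, and $\|\cdot\|_{q\to q'}$ is the operator norm. We put
\[
 \cX_q=C([0,T];L^q),\qquad \cY=L^3(0,T;L^2),\qquad (S*G)(t)=\int_0^tS(t-t')G(t')\rd t'.
\]
The geodesic distance is $d$, with balls $B(x,\rho)$. It is related to the ambient Euclidean distance by
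$|x-y|\le d(x,y)\le|x-y|+C|x-y|^3$. The unit ball of $\R^m$ has volume $\nu_m$.

\subsection{Probabilistic tools}\label{sec:tools}
We use the following results.
\begin{enumerate}[label=(T\arabic*),leftmargin=1cm]
\item\label{T1} \cite{Bog} Let $Z$ be a centered Gaussian vector in a finite-dimensional normed space, and let
$\sigma^2$ be the largest variance of a norm-one functional of $Z$. Then
$\bbP(\|Z\|>\E\|Z\|+t)\le e^{-t^2/(2\sigma^2)}$. If $Y$ is independent of $Z$, then
$\bbP(\|Z+Y\|\le t)\le\bbP(\|Z\|\le t)$ (Anderson's inequality).
\item\label{T2} \cite{Wang97} Let $U$ be a smooth function on a Euclidean space with $\nabla^2U\ge-\alpha$. The
transition kernel of $\mathrm dX=-\nabla U(X)\rd t+\mathrm dW$ satisfies
$p_t(x,E)^2\le p_t(y,E)\exp(C\|x-y\|^2/t)$ for Borel sets $E$ and $0<t\le T$, with $C=C(\alpha,T)$.
\item\label{T3} \cite{Ball} Functions $\zeta_n$ on $[0,T]\times\cM$ \emph{generate} the probability measures
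$\pi_{t,x}$ on $\R$ if $g(\zeta_n)\rightharpoonup\int g\rd\pi_{t,x}$ in $L^2$ for all $g\in C_c^1(\R)$. In that case
$\Phi(t,x,\zeta_n)\rightharpoonup\int\Phi(t,x,y)\rd\pi_{t,x}(y)$ for every Carath\'eodory function $\Phi$ for which the
left-hand side is bounded in $L^2$.
\end{enumerate}

\section{Semilinear equations on random geometric graphs}\label{sec:graph}

\subsection{Graphs and operators}
\begin{setting}\label{set}
Let $\cM$ be a smooth, compact, connected submanifold without boundary of a Euclidean space, scaled so that
its volume measure $\mu$ has mass one. Let $x_1,x_2,\dots$ be independent with law $\mu$, put
$\cM_n=\{x_1,\dots,x_n\}$, and let $\mu_n$ be the empirical measure. Let $T_n\colon\cM\to\cM_n$ be any measurable
maps with $T_{n\sharp}\mu=\mu_n$ and $\varepsilon_n=\sup_xd(x,T_nx)\to0$.
\end{setting}
Such maps exist almost surely, by \cite{GGHS} if $m\ge2$ and by the Glivenko--Cantelli theorem if $m=1$. The
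lift $\wt u=\Lambda_nu=u\circ T_n$ is an isometry in every $L^q$, and $\Pi_n$ denotes its adjoint. Given continuous
functions $\tau\ge0$ and $\kappa>0$, write $x\sim y$ if $|x-y|\le h$, allowing $x=y$, and set
\[
 w_{xy}=\frac{2(m+2)\sqrt{\kappa(x)\kappa(y)}}{\nu_mnh^{m+2}}\one_{x\sim y},\qquad
 \cL_nu(x)=\tau(x)u(x)+\sum_{y\in\cM_n}w_{xy}(u(x)-u(y)).
\]
Put $D_x=\sum_yw_{xy}$ and $\cE_n(u)=\langle\cL_nu,u\rangle$. The operator $\cL_\infty$ is defined by the form
$\cE_\infty(u)=\int(\kappa|\nabla u|^2+\tau u^2)\rd\mu$ on $H^1(\cM)$. Its heat kernel is continuous and has Gaussian upper
bounds \cite{SC}. Hence its eigenfunctions span a dense subspace of $C(\cM)$, and
$\|e^{-t\cL_\infty}\|_{q\to\infty}\le Ct^{-m/(2q)}$ for $t\le1$.

For $n\le\infty$ let $(\lambda_n^{(j)},\psi_n^{(j)})$ be orthonormal eigenpairs in increasing order, and let $P_n(I)$ be the
spectral projection for an interval $I$. We put
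\[
 A_n=\cL_n^s,\qquad S_n(t)=e^{-tA_n},\qquad \sigma_{n,x}=\sum_j\psi_n^{(j)}(x)^2\,\delta_{\lambda_n^{(j)}} .
\]
For finite $n$ the measure $\sigma_{n,x}$ has mass $n$. Throughout, $s>m/2$.

\subsection{Convergence of the graph-discretized equations}
We fix the sample. All probabilities in this subsection refer to a second, complete filtered space
$(\Omega,\cF,(\cF_t),\bbP)$, which carries a cylindrical Wiener process $W_\infty$ on $L^2(\cM)$. We put $W_n=\Pi_nW_\infty$.

\begin{assumption}[Data]\label{ass:data}
The drifts $f_n\colon\Omega\times[0,T]\times\R\to\R$ are progressively measurable, and
$f_n(\omega,t,\cdot)\to f_\infty(\omega,t,\cdot)$ locally uniformly. Uniformly in $(n,\omega,t)$, one of the following holds.
\begin{itemize}
\item[(L)] $|f_n(t,0)|\le C$ and $f_n(t,\cdot)$ is $C$-Lipschitz. We put $N=1$.
\item[(P)] $f_n(t,\cdot)$ is a polynomial of odd degree $N\ge3$, with coefficients bounded by $C$ and leading
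coefficient at most $-c$.
\end{itemize}
The initial data are $\cF_0$-measurable, $\xi_\infty$ is continuous, and $\|\wt\xi_n-\xi_\infty\|_\infty\to0$ in probability.
\end{assumption}

A \emph{solution} of \eqref{eq:spde} is an adapted process, continuous in space and in $t\in[0,T]$, such that
\begin{equation}\label{eq:mild}
 u_n=S_n\xi_n+S_n*F_n+Z_n,\qquad F_n(t)=f_n(t,u_n(t)),\qquad Z_n(t)=\int_0^tS_n(t-t')\rd W_n(t').
\end{equation}
Solutions are unique by Gronwall's lemma in $L^2$. In case (P) we have
\begin{equation}\label{eq:diss}
 \operatorname{sgn}(y)f_n(t,y+y')\le C(1+|y'|)^N ,
\end{equation}
which bounds $\|u_n-Z_n\|_2$. So for finite $n$ a solution exists in both cases.

The next three theorems hold for every sample in one event of probability one, that of Lemma~\ref{lem:cells}.
The numbers $h_n>0$ are arbitrary and may depend on the sample.

\begin{theorem}[Characterization]\label{thm:main}
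Let Assumption~\ref{ass:data} hold, and suppose that \eqref{eq:spde} has a solution $u_\infty$ for $n=\infty$.
\begin{enumerate}[(a)]
\item $\wt u_n\to u_\infty$ in probability in $\cX_\infty$ if and only if \eqref{C} holds and $nh_n^{2s}\log n\to0$.
\item For $2N\le q<\infty$, $\wt u_n\to u_\infty$ in probability in $\cX_q$ if and only if \eqref{C} holds and
$nh_n^{2s}\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence and moments]\label{thm:moments}
Under Assumption~\ref{ass:data}, the solution $u_\infty$ exists in each of the following cases:
\begin{enumerate}[(i)]
\item \textup{(L)} holds;
\item \textup{(P)} holds and $s\le1$;
\item \textup{(P)} holds and the coefficients do not depend on $(\omega,t)$;
\item \textup{(P)} holds and $(N-1)m<4s$, which is always true for $N=3$.
\end{enumerate}
In cases \textup{(i)--(iii)}, let $p\in[1,\infty)$ and $\wt\xi_n\to\xi_\infty$ in $L^p(\Omega;L^\infty)$. In case \textup{(iii)} assume also
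that every moment of $\|\xi_n\|_\infty$ is bounded in $n$. Then the conditions in Theorem~\ref{thm:main} give
convergence in $L^p(\Omega;\cX_\infty)$ and $L^p(\Omega;\cX_q)$, respectively.
\end{theorem}

In case (i) with $q=2$ it is enough that $\wt\xi_n\to\xi_\infty$ in $L^p(\Omega;L^2)$, solutions being taken in $\cX_2$. Indeed, the
solutions are Lipschitz functions of their initial data in $L^2$, uniformly in $n$, so one can approximate by the
data $\Pi_ne^{-\epsilon\cL_\infty}\xi_\infty$.

For $\gamma\ge0$ and a standard normal variable $g$, define
\[
 \varsigma(x)^2=\frac{\gamma}{2\,(2(m+2)\kappa(x))^s},\qquad f^\gamma(t,x,y)=\E_g\,f_\infty\bigl(t,y+\varsigma(x)g\bigr).
\]

\begin{theorem}[Critical scaling]\label{thm:critical}
Let Assumption~\ref{ass:data} hold and $nh_n^{2s}\to\gamma\in(0,\infty)$. Suppose that the continuum equation with drift
$f^\gamma$ has a solution $u^\gamma$; this is true in cases \textup{(i)--(iii)}. Then there are centered Gaussian processes
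$\zeta_n$ with $\wt u_n-\wt\zeta_n\to u^\gamma$ in probability in $\cX_\infty$. Moreover,
$\sup_t|\langle\wt u_n(t)-u^\gamma(t),\phi\rangle|\to0$ in probability for every $\phi\in L^2(\cM)$.
\end{theorem}

For example, the Allen--Cahn drift $y-y^3$ becomes $(1-3\varsigma(x)^2)y-y^3$.

\subsection{Intermediate results}
The standing assumption in this subsection, in Sections~\ref{sec:OU} and~\ref{sec:semi}, and in the appendices after
Lemma~\ref{lem:cells}, is
\begin{equation}\label{S}\tag{S}
 \text{\eqref{C} holds and }nh^{2s}\to\gamma\in[0,\infty).
\end{equation}
Thus $h\le Cn^{-1/(2s)}$. By Lemma~\ref{lem:cells}, \eqref{C} is automatic if $nh^m/\ell\to\infty$. This covers the case
$\gamma>0$, and shows that $h=n^{-\alpha}$ satisfies \eqref{S} with $\gamma=0$ if $1/(2s)<\alpha<1/m$. We put
$b_n=h^{-2}\ell^{-8}$ and $b_\infty=\infty$.

\begin{proposition}[Local spectral measures]\label{prop:smooth}\leavevmode
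\begin{enumerate}[(a)]
\item $\|e^{-t\cL_n}\|_{q\to\infty}\le Ct^{-m/(2q)}$ for $q\ge2$ and $1/b_n\le t\le1$. Hence
$\sigma_{n,x}([0,\lambda])\le C\lambda^{m/2}$ for $1\le\lambda\le b_n$.
\item The function $V_n(x)=\int_{(b_n,\infty)}\lambda^{-s}\rd\sigma_{n,x}$ satisfies $V_n\le Cnh^{2s}+n^{-c}$, and
$V_n-2\varsigma^2\to0$ uniformly.
\end{enumerate}
\end{proposition}

\begin{proposition}[Uniform sectoriality]\label{prop:resolvent}
Let $\theta\in(0,\pi)$. For $z\ne0$ with $|\arg z|\ge\theta$ we have $\|(\cL_n-z)^{-1}\|_{\infty\to\infty}\le C/|z|$. If also
$|z|\le h^{-2}$, then
\begin{equation}\label{eq:local}
 |(\cL_n-z)^{-1}g(x)|\le C|z|^{-1}\max_ye^{-c|z|^{1/2}d(x,y)}|g(y)| .
\end{equation}
Moreover, $\|S_n(t)\|_{\infty\to\infty}\le C$ for all $t\ge0$.
\end{proposition}

\begin{proposition}[Uniform spectral convergence]\label{prop:spectral}
We have $\lambda_n^{(j)}\to\lambda_\infty^{(j)}$ for each $j$. Every subsequence has a further subsequence along which
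$\|\wt\psi_n^{(j)}-\psi_\infty^{(j)}\|_\infty\to0$ for all $j$, for some choice of the eigenbasis of $\cL_\infty$.
\end{proposition}

We pass to such subsequences without comment. Since $s>m/2$, Proposition~\ref{prop:smooth} gives, for
$n\le\infty$ and $0<t\le T$,
\begin{equation}\label{eq:ultra}
 \int\frac{\mathrm d\sigma_{n,x}(\lambda)}{1+\lambda^s}\le C,\qquad
 \|S_n(t)P_n(I)\|_{2\to\infty}^2\le C\sup_{\lambda\in I}(1+\lambda^s)e^{-2t\lambda^s}\le\frac Ct .
\end{equation}

\subsection{Discussion of the assumptions}
For $s\le m/2$, Weyl's law shows that $Z_\infty$ is not $L^2$-valued, so the range of $s$ cannot be enlarged. No relation
between $\varepsilon_n$ and $h_n$ is required. For $m\ge2$ one may take for $h_n$ the smallest length that makes $G_n$
connected: it is $O((\ell/n)^{1/m})$ by Lemma~\ref{lem:cells}, so the convergence is uniform for every $s>m/2$. The extra
clause in \eqref{C} is needed because a closed curve stays connected when it is cut once.

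\section{The Ornstein--Uhlenbeck process}\label{sec:OU}

We split off the high frequencies of the stochastic convolution by setting $\zeta_n=P_n((b_n,\infty))Z_n$.

\begin{proposition}\label{prop:OU}
Assume \eqref{S} and let $p<\infty$.
\begin{enumerate}[(a)]
\item $Z_\infty$ is continuous, and $\wt Z_n-\wt\zeta_n\to Z_\infty$ in $L^p(\Omega;\cX_\infty)$.
\item For $2\le q<\infty$ we have $\|\zeta_n\|_{\cX_q}\le C_q(nh^{2s})^{1/2}+R_n$, where $R_n\to0$ in $L^p(\Omega)$. Also
$\|\zeta_n\|_{L^p(\Omega;\cX_\infty)}\le C_p(nh^{2s}\ell)^{1/2}+o(1)$.
\item Every subsequence has a further subsequence along which, almost surely, $\wt\zeta_n$ generates the Gaussian
measures $\mathcal N(0,\varsigma(x)^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $Z_n=\sum_jX_j\psi_n^{(j)}$, where the $X_j$ are independent Ornstein--Uhlenbeck processes started at zero
and driven by $\langle W_\infty,\wt\psi_n^{(j)}\rangle$. With $a=(\lambda_n^{(j)})^s$,
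\begin{equation}\label{eq:ou}
 \E|X_j(t)-X_j(t')|^2\le\min\{|t-t'|,a^{-1}\},\qquad 0\le\E X_j(t)X_j(t')\le(2a)^{-1}e^{-a|t-t'|}.
\end{equation}

(a) Let $n\le\infty$, $1\le b\le b_n$, $I=(b,\min\{2b,b_n\}]$ and $Y=e^{\cL_n/b}P_n(I)Z_n$. For $\alpha\in(0,1/2)$,
Proposition~\ref{prop:smooth}(a) and \eqref{eq:ou} give
\[
 \E|Y(t,x)-Y(t',x)|^2\le Cb^{m/2-s+2s\alpha}|t-t'|^{2\alpha}.
\]
By Gaussianity and Kolmogorov's criterion, $\|Y\|_{L^q(\Omega;\cX_q)}\le Cb^{m/4-s/2+s\alpha}$ for $q>1/\alpha$. Applying
$e^{-\cL_n/b}$ we get
\[
 \|P_n(I)Z_n\|_{L^q(\Omega;\cX_\infty)}\le Cb^{m/(2q)+m/4-s/2+s\alpha}.
\]
The exponent is negative for small $\alpha$ and large $q\ge p$. Summing over dyadic intervals, the modes in $(b,b_n]$
contribute at most $Cb^{-c}$, uniformly in $n\le\infty$. Each fixed mode converges in $L^p(\Omega;\cX_\infty)$, by
Proposition~\ref{prop:spectral}, integration by parts in $X_j$ and Doob's inequality.

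(b) By \eqref{eq:ou}, $\E\|\zeta_n(t)-\zeta_n(t')\|_\infty^p\le C_pn(n|t-t'|)^{p/2}$. So the $\frac14$-H\"older seminorm of $\zeta_n$ in
time has $L^p(\Omega)$-norm at most $C_pn$. Up to an error $C_p/n$ we may therefore restrict $t$ to a grid of mesh $n^{-8}$.
Put $V=\max V_n$. For fixed $t$,
\[
 \E\|\zeta_n(t)\|_q\le C_qV^{1/2}\quad(q<\infty),\qquad \E\|\zeta_n(t)\|_\infty\le C(V\ell)^{1/2}.
\]
In \ref{T1} we have $\sigma^2\le V$ if $q=\infty$. If $q<\infty$, then $\|\phi\|_2^2\le n^{1-2/q}\|\phi\|_{q/(q-1)}^2$ gives
$\sigma^2\le b_n^{-s}n^{1-2/q}\le C\ell^{8s}n^{-2/q}$. The maximum over the grid adds at most $C_p\sigma\ell^{1/2}$ in $L^p(\Omega)$.
Proposition~\ref{prop:smooth}(b) concludes.

(c) For $t>0$ the variance of $\wt\zeta_n(t,x)$ tends to $\varsigma(x)^2$, because $b_n\to\infty$. For $g\in C_c^1(\R)$, the
covariance of $g(\wt\zeta_n(t,x))$ and $g(\wt\zeta_n(t',x))$ is at most $C_g\exp(-b_n^s|t-t'|)$ in absolute value, by
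\eqref{eq:ou}. Hence, for continuous $\chi$, the integral $\int_0^T\chi(t,x)g(\wt\zeta_n(t,x))\rd t$ converges in $L^2(\Omega)$ to
its Gaussian average, boundedly in $x$. Integrate in $x$ and use countable dense sets of $g$ and $\chi$.
\end{proof}

\section{Approximation of the semilinear equations}\label{sec:semi}

\subsection{Convergence in probability}
\begin{lemma}\label{lem:det}
Assume \eqref{S}.
\begin{enumerate}[(a)]
\item If $\wt\phi_n\to\phi\in C(\cM)$ in $L^\infty$, then $\Lambda_nS_n\phi_n\to S_\infty\phi$ in $\cX_\infty$. In particular, $S_\infty$ is a
bounded $C_0$-semigroup on $C(\cM)$.
\item $\|S_n*G_n\|_{\cX_\infty}\le C\|G_n\|_\cY$. If $\wt G_n\rightharpoonup G$ in $\cY$, then $\Lambda_n(S_n*G_n)\to S_\infty*G$ in $\cX_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For eigenfunctions, (a) is Proposition~\ref{prop:spectral}. It extends by density and
Proposition~\ref{prop:resolvent}. The bound in (b) follows from \eqref{eq:ultra} and H\"older's inequality. By
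\eqref{eq:ultra} and dominated convergence, the modes above $b$ define operators $\cY\to\cX_\infty$ whose norms tend to zero
as $b\to\infty$, uniformly in $n\le\infty$. The coefficient of each fixed mode converges for each $t$ and is equicontinuous
in $t$.
\end{proof}

\begin{proposition}\label{prop:conv}
Assume \eqref{S} and Assumption~\ref{ass:data}. If the equation with drift $f^\gamma$ has a solution $u^\gamma$, then
$\wt u_n-\wt\zeta_n\to u^\gamma$ in probability in $\cX_\infty$. If $\|F_n\|_\cY$ is bounded in probability, then $u^\gamma$ exists.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:OU} we may work along a subsequence on which, almost surely, $\wt\xi_n\to\xi_\infty$ and
$\wt Z_n-\wt\zeta_n\to Z_\infty$ uniformly, $\|\zeta_n\|_{\cX_{2N}}$ is bounded, and Proposition~\ref{prop:OU}(c) applies. Fix such an $\omega$.

\textbf{Step 1} (Limits of stopped solutions).
Let $t_n\le T$ be such that $G_n=F_n\one_{[0,t_n]}$ is bounded in $\cY$. Along a subsequence, $t_n\to t_*$ and
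$\wt G_n\rightharpoonup G$. Put $y_n=S_n\xi_n+S_n*G_n+Z_n-\zeta_n$, so that $u_n=y_n+\zeta_n$ on $[0,t_n]$. By Lemma~\ref{lem:det},
\[
 \wt y_n\to y:=S_\infty\xi_\infty+S_\infty*G+Z_\infty\quad\text{in }\cX_\infty .
\]
On sets where $|\wt\zeta_n|\le R$, Assumption~\ref{ass:data} gives $f_n(t,\wt y_n+\wt\zeta_n)-f_\infty(t,y+\wt\zeta_n)\to0$. So this
difference tends to zero in measure, and both of its terms are bounded in $L^2$. By \ref{T3}, $G=f^\gamma(\cdot,y)$ on
$(0,t_*)$. Thus $y$ solves the limit equation on $[0,t_*]$.

\textbf{Step 2} (Convergence).
Suppose that $u^\gamma$ exists, and let $\epsilon>0$. Suppose that $\|\wt u_n-\wt\zeta_n-u^\gamma\|_\infty$ reaches $\epsilon$ for
infinitely many $n$, and let $t_n$ be the first time at which it does. On $[0,t_n]$ we have
$\|F_n\|_2\le C(1+\epsilon+\|u^\gamma\|_{\cX_\infty}+\|\zeta_n\|_{\cX_{2N}})^N$, so Step~1 applies. By uniqueness, $y=u^\gamma$ on $[0,t_*]$. Hence
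$\|\wt y_n(t_n)-u^\gamma(t_n)\|_\infty\to0$ along a subsequence, a contradiction.

\textbf{Step 3} (Existence).
If $\|F_n\|_\cY$ is bounded in probability, then $\liminf\|F_n\|_\cY<\infty$ almost surely, by Fatou's lemma. Step~1 with $t_n=T$
gives a pathwise solution on $[0,T]$. By Step~2 it is a limit of adapted processes, so it is adapted.
\end{proof}

Taking $\gamma=0$ and using Proposition~\ref{prop:OU}(b) proves the ``if'' parts of Theorem~\ref{thm:main}. For $\gamma>0$ we have
\[
 |\langle\wt\zeta_n(t),\phi\rangle|\le\|\zeta_n\|_{\cX_2}\,\|P_n((b_n,\infty))\Pi_n\phi\|_2 ,
\]
and the last factor tends to zero by Proposition~\ref{prop:spectral}. This proves Theorem~\ref{thm:critical}, apart from the
existence statement, which we prove next.

\subsection{Global existence and convergence of moments}
\begin{proof}[Proof of Theorem~\ref{thm:moments}]
In cases (i)--(iii) we show under \eqref{S} that $\|F_n\|_\cY$ is bounded in probability. Proposition~\ref{prop:conv} then gives
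$u^\gamma$, and it gives $u_\infty$ when applied with $h=n^{-\alpha}$. For convergence of moments it suffices, by Vitali's theorem, that
$\|u_n\|_{\cX_q}^p$ be uniformly integrable, where $q\le\infty$. Under the respective condition of Theorem~\ref{thm:main}, all moments
of $\|\zeta_n\|_{\cX_{Nq}}$ and $\|Z_n-\zeta_n\|_{\cX_\infty}$ are bounded. In cases (i) and (iii) we combine this with
\begin{equation}\label{eq:ui}
 \|u_n-\zeta_n\|_{\cX_\infty}\le C\|\xi_n\|_\infty+\|Z_n-\zeta_n\|_{\cX_\infty}+C\|F_n\|_\cY .
\end{equation}

(i) Gronwall's lemma gives $\|F_n\|_\cY\le C(1+\|\xi_n\|_2+\|Z_n\|_{\cX_2})$, and both claims follow.

(ii) By subordination, $S_n$ is contractive on every $L^q$. Test the equation for $v=u_n-Z_n$ with $|v|^{q-2}v$ and use
\eqref{eq:diss}. This gives
\[
 \|v\|_{\cX_q}\le\|\xi_n\|_\infty+C(1+\|Z_n\|_{\cX_{Nq}})^N
\]
with $C$ independent of $q$, and hence also for $q=\infty$. Both claims follow; for the first take $q=2N$.

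(iii) Put $\Phi_n(y)=\int_0^yf_n$. Equation \eqref{eq:spde} is the gradient diffusion on $L^2(\mu_n)$ with potential
$U(u)=\frac12\langle A_nu,u\rangle-\int\Phi_n(u)\rd\mu_n$, and $\nabla^2U\ge-C$. Its invariant probability measure $\pi$ is
proportional to $e^{-2U}$. Let $\pi_0=\mathcal N(0,\frac12(1+A_n)^{-1})$. Under $\pi_0$ each value $u(x)$ has bounded variance, by
\eqref{eq:ultra}. The density of $\pi$ with respect to $\pi_0$ is proportional to $\exp\int(2\Phi_n(u)+u^2)\rd\mu_n$. This function is
bounded above, and its $\pi_0$-mean is bounded below by Jensen's inequality. So $\pi\le C\pi_0$. In particular
$\pi(|u(x)|>R)\le Ce^{-cR^2}$, and some ball of bounded radius in $L^2$ has $\pi$-measure at least $1/2$. Integrating \ref{T2} over
$y$ in this ball yields
\[
 \bbP(|u_n(t,x)|>R\mid\cF_0)^2\le C\exp\bigl(C(1+\|\xi_n\|_2^2)/t-cR^2\bigr).
\]
Consequently, for every $p'\ge3$,
\begin{equation}\label{eq:late}
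 \E\bigl[\|t^{N/2}F_n(t)\|_\cY^{p'}\bigm|\cF_0\bigr]\le C_{p'}(1+\|\xi_n\|_2)^{Np'} .
\end{equation}
For small times put $M=1+\|\xi_n\|_\infty+\|Z_n\|_{\cX_{2N}}$ and $v=u_n-Z_n$. By Proposition~\ref{prop:resolvent} and \eqref{eq:ultra},
\[
 \|v(t)\|_\infty\le CM+Ct^{1/2}\Bigl(M+\max_{[0,t]}\|v\|_\infty\Bigr)^N .
\]
By continuity, $\|v\|_\infty\le CM$ up to the time $t_0=cM^{-2N}$. Therefore
\[
 \|F_n\|_\cY\le CM^N+t_0^{-N/2}\|t^{N/2}F_n(t)\|_\cY .
\]
By \eqref{eq:late}, each conditional moment of $\|F_n\|_\cY$ is bounded by a polynomial in $\|\xi_n\|_\infty$. Both claims follow.

(iv) We work on $\cM$, for fixed $\omega$. By Lemma~\ref{lem:det}(a), Picard iteration gives a local solution, which continues as long
as it is bounded. For $v=u_\infty-Z_\infty$, the energy inequality and \eqref{eq:diss} give an a priori bound $\|v\|_2\le R$. The bound
on $\sigma_{\infty,x}$ gives $\|S_\infty(t)\|_{2\to\infty}\le Ct^{-m/(4s)}$. Suppose that the running maximum of $\|v\|_\infty$ is attained at
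time $t$ and equals $H\ge1+\|Z_\infty\|_{\cX_\infty}$. Duhamel's formula on $[(t-\vartheta)_+,t]$ yields
\[
 H\le C\|\xi_\infty\|_\infty+CR\vartheta^{-m/(4s)}+C\vartheta H^N .
\]
The choice $\vartheta=cH^{1-N}$ absorbs the last term. Since $(N-1)m<4s$, this bounds $H$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

We prove the ``only if'' parts of Theorem~\ref{thm:main}. Suppose that $\wt u_n\to u_\infty$ in probability in $\cX_{2N}$. Then
$\wt F_n\to F_\infty$ in probability in $L^2((0,T)\times\cM)$, and $\sup_t\|F_n(t)\|_2$ is bounded in probability. Steps~1 and~2 apply
along any subsequence.

\textbf{Step 1} (Eigenvectors converge).
Let $\psi_n$ be normalized eigenvectors with eigenvalues $\lambda_n\to\lambda<\infty$ and with $\wt\psi_n\rightharpoonup\psi$. We claim that the
convergence is strong and that $\cL_\infty\psi=\lambda\psi$. Testing \eqref{eq:mild} with $\psi_n$ gives
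\[
 \langle u_n(t),\psi_n\rangle=e^{-t\lambda_n^s}\langle\xi_n,\psi_n\rangle
 +\int_0^te^{-(t-t')\lambda_n^s}\bigl(\langle F_n,\psi_n\rangle\rd t'+\langle\wt\psi_n,\mathrm dW_\infty\rangle\bigr).
\]
All terms other than the Wiener integrals converge in probability. So the Wiener integrals do too, and since they are jointly
Gaussian they converge in $L^2(\Omega)$. By the It\^o isometry, $\wt\psi_n\to\psi$ strongly. Pass to the limit and compare with
\eqref{eq:mild} for $n=\infty$. With $\Delta(t)=S_\infty(t)\psi-e^{-t\lambda^s}\psi$ we get
\[
 \langle\xi_\infty,\Delta(t)\rangle+\int_0^t\langle\Delta(t-t'),\mathrm dW_\infty\rangle=-\int_0^t\langle F_\infty(t'),\Delta(t-t')\rangle\rd t' .
\]
Suppose that $\|\Delta\|_{L^2(0,t;L^2)}>0$ for all $t>0$, and divide by this number. The left-hand side becomes an $\cF_0$-measurable
variable plus an independent standard normal one. The right-hand side is at most $t^{1/2}\sup\|F_\infty\|_2$ in absolute value,
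which tends to zero with $t$. This contradicts \ref{T1}. So $\Delta=0$ near $t=0$, which proves the claim.

\textbf{Step 2} (Condition \eqref{C}).
Along a subsequence, each $\lambda_n^{(j)}$ converges in $[0,\infty]$, and the eigenvectors with finite limiting eigenvalue converge to
orthonormal eigenfunctions of $\cL_\infty$. In particular, only finitely many of these limits lie below any given level. Expanding
in eigenvectors, we conclude: if $\|\phi_n\|_2^2+\cE_n(\phi_n)\le C$, then a subsequence of $\wt\phi_n$ converges in $L^2$ to an element
of $H^1(\cM)$.

Suppose that $G_n$ is disconnected for infinitely many $n$. Choose components $E_n$ with $\mu_n(E_n)\le1/2$, and put
$\phi_n=\mu_n(E_n)^{-1/2}\one_{E_n}$. Then $\cE_n(\phi_n)\le\|\tau\|_\infty$. Any strong limit is a nonzero multiple of the indicator of a set
of measure in $(0,1/2]$. Such a function is not in $H^1(\cM)$, a contradiction.

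Now let $m=1$, and suppose that for infinitely many $n$ two consecutive points are not adjacent. The gap between them has length
at most $2\varepsilon_n$. The Euclidean distance between the ends of a short arc increases with the arc, so no edge passes over the
gap. Let $\phi_n$ be the arc length from the midpoint of the gap, measured in a fixed direction. Then $\cE_n(\phi_n)\le C$ by
\eqref{eq:degree}, but every limit has a jump. This is again a contradiction, so \eqref{C} holds.

\textbf{Step 3} (The upper bounds on $h$).
Put $t_n=\min\{h^{2s},1/n\}$. By \eqref{eq:degree}, $t_n\|A_n\|_{2\to2}\le C$. Hence the covariance matrix of the vector
$(Z_n(t_n,x))_{x\in\cM_n}$ satisfies
\begin{equation}\label{eq:cov}
 n\int_0^{t_n}e^{-2tA_n}\rd t\ge cnt_n\,\mathrm{Id}.
\end{equation}
In the identity
\begin{equation}\label{eq:short}
 Z_n(t_n)+(S_n(t_n)\xi_n-\xi_n)=(u_n(t_n)-\xi_n)-(S_n*F_n)(t_n),
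\end{equation}
the right-hand side tends to zero in probability in $L^2$. Apply Anderson's inequality once to remove the term with $\xi_n$, and once
more with \eqref{eq:cov}. We find that $(nt_n)^{1/2}\|g\|_2\to0$ in probability, where $g$ has independent standard normal entries.
Since $\|g\|_2\to1$, it follows that $nh^{2s}\to0$. This proves (b).

If the convergence holds in $\cX_\infty$, we now know that \eqref{S} holds. By Proposition~\ref{prop:resolvent}, the right-hand side of
\eqref{eq:short} tends to zero in $L^\infty$. As before, $(nh^{2s})^{1/2}\|g\|_\infty\to0$ in probability. Since $\|g\|_\infty/\sqrt{2\ell}\to1$, we
obtain $nh^{2s}\ell\to0$. This proves (a).\qed

\section{Outlook}\label{sec:outlook}
Theorem~\ref{thm:main} covers all the drifts in \cite[Assumption~3.7]{vGLW}, whenever the limit it refers to exists. We have not decided
whether $u_\infty$ can blow up when $s>1$, $(N-1)m\ge4s$ and the coefficients depend on $(\omega,t)$. We do not know whether the higher
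moments in Theorem~\ref{thm:moments}(iii) are needed. The conditions in Theorem~\ref{thm:main}(b) are sufficient for all $q<\infty$, but we
prove their necessity only for $q\ge2N$. We give no rates of convergence, and we do not identify a weak limit when $nh_n^{2s}\to\infty$.

\appendix
\section{Proofs of the intermediate results}\label{app:A}

\subsection{Good and bad cells}
For each $j\ge0$ fix a Borel partition of $\cM$ into sets of diameter at most $2^{-j}$, each containing a ball of radius $2^{-j-2}$. The
Voronoi partition of a maximal $2^{-j-1}$-separated set will do. Given $h\le1$ and $\delta\in\{\frac18,\frac19,\dots\}$, the \emph{cells} are the
members of the partition with $\delta h/2<2^{-j}\le\delta h$. Vertices in the same cell are adjacent. A cell $Q$ is \emph{bad} if
$|\mu_n(Q)-\mu(Q)|>\delta\mu(Q)$, and \emph{good} otherwise. Unless stated otherwise, $\delta=1/8$. Cell decompositions are a standard tool for
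these graphs \cite{Pen}.

\begin{lemma}\label{lem:cells}
There are constants $c_*>0$ and $K=K_\delta$ such that almost surely, for each $\delta$, all large $n$ and all $h\le1$:
\begin{enumerate}[(a)]
\item if $nh^m\le c_*\ell$, then $G_n$ has an isolated vertex;
\item if $nh^m\ge c_*\ell$, then $\mu_n(Q)\le K\mu(Q)$ for all cells, and every ball of radius $h\ell^6$ meets at most $K$ bad cells;
\item if $nh^m\ge K\ell$, then there are no bad cells.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Borel--Cantelli lemma it suffices to obtain summable failure probabilities.

(a) By monotonicity we may take $nh^m=c_*\ell$. Choose $cn/\ell$ disjoint balls $B(y_i,4h)$. For a Poisson process of intensity $n\mu$,
consider the events that $B(y_i,4h)$ contains exactly one point and that this point lies in $B(y_i,h)$. They are independent, and each has
probability at least $n^{-1/2}$ if $c_*$ is small. So none occurs with probability at most $\exp(-cn^{1/2}/\ell)$. Conditioning on having $n$
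points costs a factor $C\sqrt n$.

(b), (c) Only $O(\ell)$ partitions are involved, each with $O(n)$ cells. Chernoff's bound and a union bound give (c) and the first claim
of (b). If a ball meets $2k$ bad cells, then $k$ of them deviate in the same direction, and their union $E$ satisfies
$|\mu_n(E)-\mu(E)|>\delta\mu(E)$. For fixed $E$ this has probability at most $2n^{-c_\delta k}$. There are at most $C_\delta n\ell(C_\delta\ell^{6m})^k$ choices
of $E$. Take $k$ large.
\end{proof}

If there are no bad cells, then no cell is empty, and \eqref{C} holds. If $G_n$ is connected, then (a) and (b) give
\begin{equation}\label{eq:degree}
 \mu_n(B(x,\rho))\le C\rho^m\quad(\rho\ge h),\qquad D_x+\|\cL_n\|_{q\to q}\le C(1+h^{-2})\quad(1\le q\le\infty),
\end{equation}
and these bounds are trivial for $h\ge1$. From now on we assume \eqref{S}.

\begin{lemma}\label{lem:path}
For each integer $R$, any two vertices at distance at most $Rh$ are joined by a path with at most $C_R$ edges.
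\end{lemma}
\begin{proof}
A shortest path within a ball of radius $Ch$ visits each cell at most twice. So it suffices to connect the two vertices $x,y$ within
such a ball. For $m=1$ this follows from \eqref{C}. Let $m\ge2$. One of the spheres around $x$ with radii $(R+i)h$, $1\le i\le K+1$, meets only
good cells; call it $\Sigma$. Since $\Sigma$ is connected, the vertices in these cells induce a connected subgraph. Since $G_n$ is connected, there
are paths from $x$ and from $y$ that cross $\Sigma$. On each, the first crossing edge has an endpoint within $0.6h$ of $\Sigma$, and this endpoint
is adjacent to a vertex of the subgraph.
\end{proof}

\subsection{Comparison with the continuum energy}
Let $\cE_n^0$ be the form $\cE_n$ with $\tau=0$, that is,
\[
 \cE_n^0(\psi)=\frac{m+2}{\nu_mh^{m+2}}\iint_{x\sim y}\sqrt{\kappa(x)\kappa(y)}\,|\psi(x)-\psi(y)|^2\rd\mu_n\rd\mu_n .
\]
For $\psi\colon\cM_n\to\R$, define $\bar\psi\colon\cM\to\R$ as follows. On a good cell it is the $\mu_n$-average of $\psi$ over that cell. On a bad cell
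it takes its value from a nearest good cell, which lies within distance $C_\delta h$. Clearly $\|\bar\psi\|_{L^q(\mu)}\le C_\delta\|\psi\|_q$.

Fix $\rho_0$ below the injectivity radius. For $h\le\rho\le\rho_0$ put $J=\lceil\rho/((1-2\delta)h)\rceil$ and
$\cA_\rho(x)=\{v\in T_x\cM:\delta\rho\le|v|\le\rho\}$. Let $\beta(x,v)$ be the number of $i\in\{0,\dots,J\}$ for which $\exp_x(iv/J)$ lies in a bad cell.
For $v\in\cA_\rho(x)$ these points are spaced at least $c\delta h$ apart, so Lemma~\ref{lem:cells}(b) gives
\begin{equation}\label{eq:beta}
 \ell^3\beta(x,v)/J\le C_\delta(h\ell^3/\rho+\ell^{-3}).
\end{equation}

\begin{lemma}\label{lem:segment}
The integral of $|\psi-\bar\psi|^2$ with respect to $\mu_n$ is at most $C_\delta h^2\cE_n^0(\psi)$ over the good cells, and at most
$C_\delta h^2\ell^2\cE_n^0(\psi)$ over the bad cells. Moreover,
\begin{multline}\label{eq:segment}
 \frac{m+2}{\nu_m\rho^{m+2}}\int_\cM\int_{\cA_\rho(x)}\kappa(x)\frac{|\bar\psi(\exp_xv)-\bar\psi(x)|^2}{1+2\ell^3\beta(x,v)/J}\rd v\rd\mu(x)\\
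 \le(1+\varpi(\rho))(1+C\delta+Ch/\rho)\,\cE_n^0(\psi),
\end{multline}
where $\varpi$ depends only on $\kappa$, and $\varpi(\rho)\to0$ as $\rho\to0$.
\end{lemma}
\begin{proof}
On a good cell the first bound is the variance identity for a complete graph. If there is a bad cell $Q$, then $nh^m\le K\ell$. By
Lemma~\ref{lem:path}, the squared oscillation of $\psi$ within distance $C_\delta h$ of $Q$ is at most
\begin{equation}\label{eq:osc}
 C_\delta n^2h^{m+2}\cE_Q\le C_\delta\ell^2h^{2-m}\cE_Q .
\end{equation}
Here $\cE_Q$ is the part of $\cE_n^0(\psi)$ that comes from edges within a larger distance $C_\delta h$ of $Q$, so that
$\sum_Q\cE_Q\le C_\delta\cE_n^0(\psi)$. This gives the second bound.

Let $\Theta(x,y)=1$ if $x$ and $y$ both lie in good cells, and $\Theta(x,y)=\ell^3$ otherwise. If $d(x,y)\le(1-2\delta)h$, then all vertices in the
cells of $x$ and $y$ are adjacent. We use Jensen's inequality for pairs of good cells. The other pairs contribute at most
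$C_\delta\ell^{-1}\cE_n^0(\psi)$, by \eqref{eq:osc}. Thus
\begin{equation}\label{eq:onestep}
 \frac{m+2}{\nu_mh^{m+2}}\iint_{d(x,y)\le(1-2\delta)h}\kappa(x)\frac{|\bar\psi(x)-\bar\psi(y)|^2}{\Theta(x,y)}\rd\mu\rd\mu\le(1+C\delta)\cE_n^0(\psi).
\end{equation}
With $y_i=\exp_x(iv/J)$, the Cauchy--Schwarz inequality gives
\[
 |\bar\psi(y_J)-\bar\psi(y_0)|^2\le(J+2\ell^3\beta)\sum_{i=1}^J\frac{|\bar\psi(y_i)-\bar\psi(y_{i-1})|^2}{\Theta(y_{i-1},y_i)} .
\]
Multiply by $\kappa(x)\le(1+\varpi(\rho))\kappa(y_{i-1})$, divide by $1+2\ell^3\beta/J$, and integrate over $x$ and $|v|\le\rho$. The geodesic flow preserves $|v|$
and the measure $\mathrm dv\rd\mu$, so the $J$ summands have equal integrals. Substitute $v=Jv'$, and note that the exponential map has Jacobian
$1+O(h^2)$ for $|v'|\le h$. We obtain at most $(1+\varpi(\rho))(1+Ch^2)(Jh/\rho)^{m+2}$ times the left-hand side of \eqref{eq:onestep}. Finally,
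$Jh/\rho\le(1-2\delta)^{-1}+h/\rho$.
\end{proof}

Call $x\in\cM$ \emph{obstructed} at scale $\rho$ if $\beta(x,\cdot)=0$ on less than half of $\cA_\rho(x)$. Let $O_\rho$ be the union of the bad cells and
the cells that contain an obstructed point.

\begin{corollary}[Nash inequalities]\label{cor:nash}
For $h\le\rho\le\rho_0$ and $O=O_\rho$,
\begin{equation}\label{eq:nash}
 \|\psi\one_{\cM\setminus O}\|_2^2\le C\rho^2\cE_n(\psi)+C\rho^{-m}\|\psi\|_1^2 .
\end{equation}
If $\rho\ge h\ell^3$, this also holds with $O=\emptyset$.
\end{corollary}
\begin{proof}
Let $\cA'(x)=\{v\in\cA_\rho(x):\beta(x,v)=0\}$ in the first case and $\cA'(x)=\cA_\rho(x)$ in the second. For $x\notin O$,
\[
 |\bar\psi(x)|^2\le C\rho^{-m}\int_{\cA'(x)}|\bar\psi(\exp_xv)-\bar\psi(x)|^2\rd v+C\Bigl(\rho^{-m}\int_{B(x,\rho)}|\bar\psi|\rd\mu\Bigr)^2 .
\]
Integrate in $x$, and use \eqref{eq:beta}, Lemma~\ref{lem:segment} and $\mu_n(Q)\le K\mu(Q)$.
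\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}
(a) We follow Nash's argument. The semigroup $e^{-t\cL_n}$ is contractive on $L^1$ and $L^\infty$. For $\|\psi\|_1=1$ put $y(t)=\|e^{-t\cL_n}\psi\|_2^2$, so that
$y(0)\le n$. Apply \eqref{eq:nash} with $\rho=\max\{(2C/y)^{1/m},h\ell^3\}$. As long as $y\ge2C\rho_0^{-m}$, this gives
$y'\le-cy\min\{y^{2/m},(h\ell^3)^{-2}\}$. So $y\le C(h\ell^3)^{-m}$ after time $Ch^2\ell^7$, and then $y(t)\le Ct^{-m/2}$ for $h^2\ell^8\le t\le1$. Duality and
interpolation give the first claim. The second follows from $\sigma_{n,x}([0,\lambda])\le e^2\|e^{-\cL_n/\lambda}\|_{2\to\infty}^2$.

(b) Note that $h^{-m}b_n^{-s}=h^{2s-m}\ell^{8s}\le n^{-c}$. If $nh^m\le K\ell$, the bound follows from $V_n\le nb_n^{-s}$. Otherwise there are no bad cells,
so $D_x\ge ch^{-2}$. We have
\[
 \int(\lambda-\tau(x)-D_x)^2\rd\sigma_{n,x}(\lambda)=n\sum_yw_{xy}^2\le Ch^{-m-4}.
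\]
Hence, outside the window $|\lambda-\tau(x)-D_x|\le\epsilon h^{-2}$, the measure $\sigma_{n,x}$ has mass at most $C\epsilon^{-2}h^{-m}$. This part contributes at most
$C_\epsilon n^{-c}$ to $V_n(x)$. For small $\epsilon$ the window contributes at most $Cnh^{2s}$, which proves the bound and settles the case $\gamma=0$. If $\gamma>0$,
then $nh^m/\ell\to\infty$. So the window has mass $n(1-o(1))$, and Lemma~\ref{lem:cells}(c), used for every $\delta$, gives $h^2D_x-2(m+2)\kappa(x)\to0$
uniformly. Letting $\epsilon\to0$ gives the limit.\qed

\subsection{Proof of Proposition~\ref{prop:spectral}}
\textbf{Step 1} (Upper bound).
Let $\phi$ be smooth. On pairs of good cells, $\mu_n\otimes\mu_n$ has at most $(1+\delta)^2$ times the mass of $\mu\otimes\mu$, and $\phi$ oscillates by $O(\delta h)$ on
a cell. By Taylor expansion these pairs contribute at most $\int\kappa|\nabla\phi|^2\rd\mu+C_\phi\delta+o(1)$ to $\cE_n^0(\phi)$. The bad cells have total
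$\mu_n$-measure at most $C_\delta\ell^{-6m}$, so by \eqref{eq:degree} they contribute $o(1)$. Hence $\limsup\cE_n(\phi)\le\cE_\infty(\phi)$. The min-max principle gives
$\limsup\lambda_n^{(j)}\le\lambda_\infty^{(j)}$.

\textbf{Step 2} (Compactness and lower bound).
Let $\|\psi_n\|_2^2+\cE_n(\psi_n)\le C$. For fixed $\rho$, averaging over $\exp_x\cA_\rho(x)$ is a compact operator on $L^2(\mu)$. By \eqref{eq:beta} and
\eqref{eq:segment} it changes $\bar\psi_n$ by at most $C_\delta\rho$ for large $n$. So $\bar\psi_n\to\psi$ in $L^2(\mu)$ along a subsequence. For continuous $\phi$,
Lemma~\ref{lem:segment} gives $\|\wt\psi_n-\phi\|_2\le C_\delta\|\bar\psi_n-\phi\|_2+o(1)$. Thus $\wt\psi_n\to\psi$, and the limit does not depend on $\delta$.

Let $n\to\infty$ in \eqref{eq:segment}. We find that the quotients $(\psi(\exp_x\rho v)-\psi(x))/\rho$ are bounded in $L^2$ on $\{\delta\le|v|\le1\}\subset T\cM$. As
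$\rho\to0$ they converge to $\langle\nabla\psi(x),v\rangle$ in distributions. As in \cite{BBM}, it follows that $\psi\in H^1$ and
\[
 (1-\delta^{m+2})\int\kappa|\nabla\psi|^2\rd\mu\le(1+C\delta)\liminf\cE_n^0(\psi_n).
\]
So $\cE_\infty(\psi)\le\liminf\cE_n(\psi_n)$. Apply this to the eigenvectors. Their limits $\psi^{(j)}$ are orthonormal, with
$\cE_\infty(\psi^{(j)})\le\liminf\lambda_n^{(j)}\le\lambda_\infty^{(j)}$. By induction on $j$ they form an eigenbasis, and the eigenvalues converge.

\textbf{Step 3} (Uniform convergence).
Fix $j$ and drop it from the notation. Let $\phi_n$ be the restriction of $\psi_\infty$ to $\cM_n$, and put
$R_\lambda=\lambda(\lambda+\cL_n)^{-1}=\int_0^\infty\lambda e^{-\lambda t}e^{-t\cL_n}\rd t$. By Proposition~\ref{prop:smooth}(a), $\psi_n-\phi_n$ is bounded in $L^\infty$. It tends to zero
in $L^2$, so $\|R_\lambda(\psi_n-\phi_n)\|_\infty\to0$ by Proposition~\ref{prop:smooth}(a) and dominated convergence. Next, $\|R_\lambda\psi_n-\psi_n\|_\infty\le C/\lambda$ and
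$\|R_\lambda1-1\|_\infty\le C/\lambda$. Apply \eqref{eq:local} to $\phi_n-\phi_n(x)$; its proof in Appendix~\ref{app:B} does not use the present proposition. We obtain
\[
 \limsup_n\|\psi_n-\phi_n\|_\infty\le\frac C\lambda+C\sup_{x,y\in\cM}e^{-c\sqrt\lambda\,d(x,y)}|\psi_\infty(x)-\psi_\infty(y)| .
\]
Let $\lambda\to\infty$ and use $\varepsilon_n\to0$.\qed

\section{Uniform sectoriality in the maximum norm}\label{app:B}

We prove Proposition~\ref{prop:resolvent}, and write $\cL=\cL_n$, $\cE=\cE_n$, $\lambda=|z|$ and $r=\lambda^{-1/2}$. By \eqref{eq:degree}, the Neumann series covers
$\lambda\ge C_1h^{-2}$ for some $C_1\ge1$. We prove \eqref{eq:local} for all $\lambda\le C_1h^{-2}$; thus $r\ge ch$. Fix $x_0\in\cM_n$ and put
\[
 \phi=\eta\,d(x_0,\cdot)/r,\qquad \cL^\phi=e^{-\phi}\cL e^{\phi},
\]
where $\eta>0$ is a small constant. Let $(\cL-z)u=g$ with $|g|\le\lambda e^{\phi/2}$. We must show that $v=e^{-\phi}u$ satisfies $|v(x_0)|\le C$.

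\textbf{Step 1} (Weighted estimates).
With $t_{xy}=\phi(y)-\phi(x)$ we have
\begin{align*}
 \langle(\cL^\phi-\cL)p,q\rangle={}&\frac1n\sum_{x,y}w_{xy}(1-\cosh t_{xy})p(y)\overline{q(x)}\\
 &-\frac1{2n}\sum_{x,y}w_{xy}\sinh t_{xy}\bigl(p(y)\overline{q(x)}-p(x)\overline{q(y)}\bigr).
\end{align*}
On edges $|t_{xy}|\le1$, and $\sum_yw_{xy}t_{xy}^2\le C\eta^2\lambda$. By the Cauchy--Schwarz inequality,
\begin{align}
 |\langle(\cL^\phi-\cL)p,p\rangle|&\le C\eta\,(\cE(p)+\lambda\|p\|_2^2),\label{eq:pp}\\
 |\langle(\cL^\phi-\cL)1,p\rangle|&\le C(\lambda\mu_n(E))^{1/2}(\cE(p)+\lambda\|p\|_2^2)^{1/2}\quad\text{if $p=0$ off $E$}.\label{eq:1p}
\end{align}
Since $|\arg z|\ge\theta$, for small $\eta$ the first bound gives
\begin{equation}\label{eq:coercive}
 |\langle(\cL^\phi-z)p,p\rangle|\ge c\,(\cE(p)+\lambda\|p\|_2^2),
\end{equation}
and the same holds with $-\lambda$ in place of $z$. Hence $\|v\|_2^2\le C\|e^{-\phi/2}\|_2^2\le Cr^m$, by \eqref{eq:degree}. Using $\frac34\phi$ in place of $\phi$ gives
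$\|e^{\phi/4}v\|_2\le C$, so $|v|\le C\sqrt n\,e^{-\phi/4}$. With $a(k)=\mu_n(|v|>k)$ we have shown
\begin{equation}\label{eq:start}
 a(1)\le a_0:=\min\{1,Cr^m\},\qquad \{|v|>1\}\subset B(x_0,Cr\ell).
\end{equation}

\textbf{Step 2} (A level set inequality).
We claim that for $k\ge1$ the function $\psi_k=(|v|-k)_+$ satisfies
\begin{equation}\label{eq:DG}
 r^2\cE(\psi_k)+\|\psi_k\|_2^2\le Ck^2a(k).
\end{equation}
Put $E=\{|v|>k\}$. First let $p$ be any function with $|p|\le k$ off $E$ and $(\cL^\phi+\lambda)p=\lambda F$ on $E$, and put $\psi=(|p|-k)_+$. The matrix $\cL^\phi$ is
real, with nonpositive off-diagonal entries. Therefore, where $\psi>0$,
\[
 (\cL^\phi+\lambda)\psi\le(\cL^\phi+\lambda)(|p|-k)\le\lambda|F|-k(\cL^\phi-\cL)1 .
\]
Testing with $\psi$ and using \eqref{eq:pp} and \eqref{eq:1p} gives
\begin{equation}\label{eq:kato}
 r^2\cE(\psi)+\|\psi\|_2^2\le C\|F\one_E\|_2^2+Ck^2a(k).
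\end{equation}
Now let $p$ solve $(\cL^\phi+\lambda)p=0$ on $E$ with $p=v$ off $E$. By \eqref{eq:kato}, $\|p\one_E\|_2^2\le Ck^2a(k)$. The difference $v-p$ vanishes off $E$, and on $E$
it satisfies $(\cL^\phi-z)(v-p)=e^{-\phi}g+(z+\lambda)p$. By \eqref{eq:coercive}, $\|v-p\|_2^2\le Ck^2a(k)$. So $\|v\one_E\|_2^2\le Ck^2a(k)$. Finally apply \eqref{eq:kato} to $v$
itself, for which $|F|\le1+2|v|$. This proves \eqref{eq:DG}.

\textbf{Step 3} (Two ways to halve a level set).
Put $a_j=2^{-j}a_0$. We construct levels $1=k_0\le k_1\le\dots$ with $a(k_j)\le a_j$. By \eqref{eq:DG} and Chebyshev's inequality, the choice
\begin{equation}\label{eq:costly}
 k_{j+1}=Ck_j
\end{equation}
is always possible. Suppose now that \eqref{eq:nash} holds for some $\rho\ge R_1a_j^{1/m}$ and some set $O$ with $\mu_n(O\cap\{|v|>1\})\le a_j/8$. Apply it to
$\min\{\psi_{k_j},t\}$, whose $L^1$-norm is at most $ta_j$. With \eqref{eq:DG} we get
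\[
 a(k_j+t)\le\frac{a_j}8+C\Bigl(\frac{k_j\rho}{rt}\Bigr)^2a_j+CR_1^{-m}a_j .
\]
Fix $R_1\ge1$ so that $CR_1^{-m}\le1/8$. In this situation we may then take
\begin{equation}\label{eq:cheap}
 k_{j+1}=(1+C\rho/r)k_j .
\end{equation}

\textbf{Step 4} (The case $r\ge h\ell^4$).
Use \eqref{eq:cheap} with $O=\emptyset$ and $\rho_j=\max\{R_1a_j^{1/m},h\ell^3\}$, except for the boundedly many $j$ with $\rho_j>\rho_0$, for which we use \eqref{eq:costly}.
After at most $2\ell$ steps we have $a_j<1/n$, so the level set is empty. Over these steps $\sum_j\rho_j/r\le C$. Hence $|v|\le C$.

\textbf{Step 5} (The case $r<h\ell^4$, large level sets).
Let $Y$ consist of one point from each bad cell that meets $B(x_0,h\ell^6)$, so that $\#Y\le K$. Put $\rho_j=R_1a_j^{1/m}\le Ch\ell^4$. Given a large constant $R_2$,
call $j$ \emph{regular} if $\rho_j\ge R_2h$ and no two points of $Y$ have distance in $[\rho_j/R_2,3\rho_j]$. Among the $j$ with $a_j\ge h^m$, only boundedly many are not
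regular. For these we use \eqref{eq:costly}.

Let $j$ be regular and $\rho=\rho_j$. Let $x\in B(x_0,Cr\ell)$ satisfy $d(x,Y)\ge3\rho/R_2$. The bad cells within distance $\rho$ of $x$ have their points in $Y$ at mutual
distances at most $3\rho$, and hence less than $\rho/R_2$. So, if there are any, they all lie in $B(y,2\rho/R_2)$ for a single $y\in Y$. The function $d(\cdot,y)^2$ is
convex near $y$. Along half of the geodesics that leave $x$ its initial derivative is nonnegative, and these geodesics avoid $B(y,2\rho/R_2)$ up to length $\rho$.
Thus $x$ is not obstructed. By \eqref{eq:start} and \eqref{eq:degree},
\[
 \mu_n(O_\rho\cap\{|v|>1\})\le\sum_{y\in Y}\mu_n\bigl(B(y,4\rho/R_2)\bigr)\le CK(R_1/R_2)^ma_j\le a_j/8
\]
if $R_2$ is large. So \eqref{eq:cheap} applies. Since $\sum_j\rho_j/r\le C$, we arrive at a level $k\le C$ with $a(k)\le h^m$.

\textbf{Step 6} (The case $r<h\ell^4$, small level sets).
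At a vertex $x$ the equation reads
\[
 (\tau(x)+D_x-z)v(x)=e^{-\phi(x)}g(x)+\sum_yw_{xy}e^{t_{xy}}v(y),
\]
and $|\tau(x)+D_x-z|\ge c(D_x+\lambda)$. So $|v(x)|$ is at most $C$ times one plus the average of $|v|$ over the neighbors of $x$. If $x$ lies in the cell $Q$, it has at
least $n\mu_n(Q)$ neighbors. By the Cauchy--Schwarz inequality and \eqref{eq:DG}, for every $k\ge1$,
\begin{equation}\label{eq:clique}
 |v(x)|\le Ck\bigl(1+(a(k)/\mu_n(Q))^{1/2}\bigr).
\end{equation}
For the level from Step~5 this gives $|v|\le C$ on all good cells. After raising $k$ by a constant factor, the set $\{|v|>k\}$ therefore lies in at most $K$ bad cells,
by \eqref{eq:start}. Among the cells that meet it, let $Q$ have the largest $\mu_n$-measure. Then $a(k)\le K\mu_n(Q)$, so \eqref{eq:clique} gives $|v|\le Ck$ on $Q$. Raising
$k$ by another constant factor removes $Q$. After at most $K$ repetitions the level set is empty. Hence $|v|\le C$, and the resolvent bounds are proved.

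\textbf{Step 7} (The semigroup).
Take $\theta<\min\{\pi/2,\pi/(2s)\}$. On the sector $|\arg z|\le\theta$, the function $\varphi(z)=e^{-z^s}-(1+z)^{-1}$ is bounded by $C\min\{|z|,|z|^{-1}\}^{\min\{s,1\}}$. Cauchy's
formula on the boundary of the sector gives
\[
 \|\varphi(t^{1/s}\cL)\|_{\infty\to\infty}\le C\int_{|\arg z|=\theta}|\varphi(t^{1/s}z)|\,\frac{|\mathrm dz|}{|z|}\le C .
\]
Since $S_n(t)=\varphi(t^{1/s}\cL)+(1+t^{1/s}\cL)^{-1}$, the proof is complete.\qed

\end{document}
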